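\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}^d}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}

\title{Rate of convergence and sharp deviations for the anchored isoperimetric
profile in supercritical bond percolation}
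\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}: In supercritical bond percolation on $\Z^d$,
$d\geq 2$, let $\varphi_n$ be the least ratio of open boundary to volume among
the connected subgraphs of the infinite cluster that contain the origin and have
at most $n^d$ vertices. Dembin proved that $n\varphi_n$ converges and that the
minimizers approach a Wulff crystal. We show that both convergences take place
at a polynomial speed. Up to logarithms, the error is at most $n^{-(d-1)/(2d)}$
for the profile and $n^{-(d-1)/(4d)}$ for the shape. The probability that these
bounds fail is $\exp(-(c+o(1))n^{1-1/d})$, with a constant $c$ that we identify.
We also compute the rate function of the lower large deviations of $n\varphi_n$.

\section{Introduction}

An anisotropic isoperimetric problem asks for the sets of given volume whose
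boundary is cheapest, when the price of a piece of boundary depends on its
orientation. If this price is a norm $\nu$ on $\R^d$, the surface energy of a
set $E$ with exterior normal $n_E$ is
\[
\cI_\nu(E)=\int_{\partial^* E}\nu(n_E)\,d\mathcal H^{d-1}.
\]
The optimal sets are the translates and dilates of the Wulff crystal
\[
\widehat W_\nu=\{x\in\R^d:\ x\cdot v\leq\nu(v)\text{ for all }v\in\R^d\}.
\]
On a graph, the surface energy is replaced by the number of edges that leave a
set of vertices. This paper is about the speed at which the discrete problem on
a percolation cluster approaches a continuous one.

Fix $d\geq2$ and $p_c(d)<p<1$, and open the edges of $\Z^d$ independently with
probability $p$. We write $\cC(0)$ for the cluster of the origin, $\cC_\infty$
for the infinite cluster, $\theta=\Prb(0\in\cC_\infty)$ and
$\Prb_0=\Prb(\,\cdot\mid 0\in\cC_\infty)$. For $A\subset\Z^d$, let $\partial A$
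be the set of edges with exactly one endpoint in $A$, and let $\partial^oA$ be
the set of open edges of $\partial A$. A \emph{valid subgraph} is a set $G$,
connected by open edges, such that $0\in G\subset\cC_\infty$ and $|G|\leq n^d$.
The anchored isoperimetric profile is
\[
\varphi_n=\min\left\{\frac{|\partial^oG|}{|G|}:\ G\text{ is a valid
subgraph}\right\},
\]
and $\cG_n$ denotes the set of minimizers.

The profile is of order $1/n$, see Pete \cite{Pete} and the references there.
Anchored isoperimetric inequalities that are sharp up to constants are now known
on all transitive graphs \cite{DLRSV}. Following a conjecture of Benjamini,
Biskup, Louidor, Procaccia and Rosenthal \cite{BLPR} proved that $n\varphi_n$
converges when $d=2$. Gold \cite{Gold} treated a modified Cheeger constant in a
box when $d\geq3$. Dembin \cite{Dem} then obtained the limit of the anchored
profile in every dimension. To state her result, let $\beta_p$ be the flow
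constant, a norm whose definition is recalled in section \ref{s:norm}. Let $W$
be the dilate of $\widehat W_{\beta_p}$ of Lebesgue measure $\cL(W)=1/\theta$,
and put $\varphi_\infty=\cI_{\beta_p}(W)$. Theorem 1 of \cite{Dem} says that
\begin{equation}\label{e:dembin}
\lim_{n\to\infty}n\varphi_n=\varphi_\infty\qquad\Prb_0\text{-a.s.}
\end{equation}
Dembin also showed that the minimizers resemble translates of $nW$. For
deviations of a fixed size, she bounded the upper tail of $n\varphi_n$ by
$Ce^{-cn}$, and both the lower tail and the deviations of the shape by
$C\exp(-cn^{1-3/(2d)})$. She left the true order open \cite[Remark 1.1]{Dem}.

The limit was later shown to be Lipschitz in $p$ \cite{DemLip}, and the profile
at $p_c$ was studied in \cite{CD}. Hirsch and Nam \cite{HN} found the large
deviation orders of another isoperimetric constant, defined by open circuits in
a planar box. There are variance bounds for the Cheeger constant \cite{PR} and
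for minimal surfaces \cite{BR,DG}, but they do not control the distance between
the mean and the limit. To our knowledge, no rate of convergence in
\eqref{e:dembin} was known in any dimension. Deviation tails and shape
fluctuations are open problems (6) and (7) of \cite{BLPR}.

Throughout the paper, we set
\[
\gamma=\frac{d-1}{d},\qquad
\ep_n=\left(\frac{\log n}{n^{d-1}}\right)^{1/(2d)}.
\]
Our first theorem gives a polynomial rate in \eqref{e:dembin}.

\begin{thm}\label{t:rate}
Let $d\geq2$ and $p_c(d)<p<1$. There is a constant $C=C(d,p)$ such that,
$\Prb_0$-almost surely, for all $n$ large enough,
\[
|n\varphi_n-\varphi_\infty|\leq C\ep_n .
\]
\end{thm}

The second theorem concerns the shape of the minimizers. Define
\[
\Delta_n(G)=\inf_{x\in[-n^d,n^d]^d}\frac{|G\sd((x+nW)\cap\cC_\infty)|}{n^d},
\qquad \Delta_n=\max_{G\in\cG_n}\Delta_n(G),
\]
where $\sd$ is the symmetric difference. In \cite{Dem} the infimum runs over
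$\R^d$. Restricting it makes the upper bounds stronger, and it prevents a tiny
set $G$ from being matched with a remote hole of $\cC_\infty$.

\begin{thm}\label{t:shape}
Let $d\geq2$ and $p_c(d)<p<1$. There is a constant $C=C(d,p)$ such that,
$\Prb_0$-almost surely, $\Delta_n\leq C\sqrt{\ep_n}$ for all $n$ large enough.
\end{thm}

Both theorems follow from the Borel--Cantelli lemma and from the next result. It
involves the constant $\kappa\in(0,\infty)$ given by
\begin{equation}\label{e:kappa}
\lim_{m\to\infty}m^{-\gamma}\log\Prb\big(m\leq|\cC(0)|<\infty\big)=-\kappa .
\end{equation}
The existence of this limit is part of the Wulff construction for finite
clusters. It is due to Alexander, Chayes and Chayes \cite{ACC} for $d=2$ and to
Cerf \cite{Cerf00,Cerf06} for $d\geq3$.

\begin{thm}\label{t:ld}
Let $d\geq2$ and $p_c(d)<p<1$.
\begin{enumerate}
\item[(i)] For every $t\in(0,\varphi_\infty)$,
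\[
\lim_{n\to\infty}\frac1{n^{1-1/d}}\log\Prb_0(n\varphi_n\leq t)
=-\frac{\kappa}{t^{1-1/d}}.
\]
\item[(ii)] There is a constant $C=C(d,p)$ such that, for every
$\delta\in(0,1)$, each of the events
\[
\{|n\varphi_n-\varphi_\infty|>C\ep_n\},\qquad
\{\Delta_n>C\sqrt{\ep_n}\},\qquad\{\Delta_n\geq\delta\}
\]
has $\Prb_0$-probability
$\exp\big(-(\kappa+o(1))(n/\varphi_\infty)^{1-1/d}\big)$.
\end{enumerate}
\end{thm}

\begin{rk}
The exponent $1-3/(2d)$ of \cite{Dem} is thus replaced by $1-1/d$, which is
optimal. The lower deviations are not of surface order $n^{d-1}$, because it is
cheaper to put the origin in a set of $n/t$ vertices that hangs from the rest of
$\cC_\infty$ by one edge. We do not claim that the exponent in $\ep_n$ is
optimal.
\end{rk}

We call a valid subgraph \emph{small} if it has fewer than $n\log^2n$ vertices,
and \emph{large} otherwise. Events $\Omega_n$ are said to hold \emph{with
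overwhelming probability} if $n^{-\gamma}\log\Prb(\Omega_n^c)\to-\infty$, and
likewise under $\Prb_0$. Small subgraphs are handled by a direct comparison with
finite clusters. The main work lies in the two following statements.

\begin{thm}\label{t:up}
There is a constant $C=C(d,p)$ such that, with overwhelming probability under
$\Prb_0$, we have $n\varphi_n\leq\varphi_\infty+C\ep_n$.
\end{thm}

\begin{thm}\label{t:low}
There is a constant $C=C(d,p)$ such that, with overwhelming probability under
$\Prb_0$, every large $G\in\cG_n$ satisfies
\[
n\frac{|\partial^oG|}{|G|}\geq\varphi_\infty-C\ep_n
\qquad\text{and}\qquad\Delta_n(G)\leq C\sqrt{\ep_n}.
\]
\end{thm}

There are two obstacles to a quantitative version of \cite{Dem,Gold}. Their
proofs use the compactness of sets of bounded perimeter, and the norm $\beta_p$
is itself a subadditive limit that comes with no rate. We introduce norms
$b_\ell\geq\beta_p$, indexed by a length $\ell$. They are defined by a
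minimization over stationary functions, in which the size of the function is
penalized. Using concentration and an average over translations, we prove that
the open boundary of a set is at least the $b_\ell$-energy of a smoothed version
of this set, up to a relative error of order $\sqrt{\log\ell/\ell^{d-1}}$. This
replaces compactness and leads to Theorem \ref{t:low}.

The key point is that this relative error does not depend on the size of the
set. We may therefore fix $\ell$, apply the inequality to a minimizer, and let
$n\to\infty$. The qualitative statement \eqref{e:dembin} then shows that the
Wulff energies of $b_\ell$ and $\beta_p$ agree up to the same error. Thanks to
the penalization, the stationary functions that define $b_\ell$ can be patched
together on a length scale polynomial in $\ell$. This produces a nearly optimal
cutset around $nW$ and gives Theorem \ref{t:up}.

Several ideas are borrowed. The use of an optimizer at a much larger scale,
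together with concentration and counting, to bound the bias at a finite scale
comes from Alexander's work on first passage percolation \cite{Ale}. He cuts and
rearranges paths, whereas we take convex combinations of functions. Stationary
correctors with a zero order penalization are classical in homogenization. See
\cite{Kri} for a stationary variational formula in first passage percolation,
and \cite{AS} for polynomial rates under uniform convexity, an assumption that
fails here. Proposition \ref{p:enclose} is a version of Zhang's construction
\cite{Zha}, which is also used in \cite{Gold,Dem} and is related to
\cite{KZ,Pete}. We prove it because we need a better probability bound than the
one in \cite{Dem}.

Section \ref{s:def} gathers notation and the results that we quote. The norms
$b_\ell$ are built in section \ref{s:norm}. In section \ref{s:cont} we deal with
small subgraphs and we associate a continuous object with each large one.
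Theorem \ref{t:up} is proved in section \ref{s:up}, and the remaining theorems
in section \ref{s:low}.

\section{Definitions and preliminary results}\label{s:def}

The constants $c,C>0$ depend only on $d$ and $p$ and may vary from line to line.
In particular, they never depend on $\ell$. The integer $n$ is always assumed to
be large.

\subsection{Geometric notations}

Let $\Lambda(r)=[-r,r]^d\cap\Z^d$, and let $\overline A=A+[0,1)^d$ for
$A\subset\Z^d$. Distances and diameters refer to $\|\cdot\|_\infty$. The words
adjacent and connected refer to the nearest neighbor graph. Two points are
$*$-adjacent if they are at distance $1$. There are at most $C^m$ $*$-connected
sets of $m$ points containing a given point. Every finite $A\subset\Z^d$
satisfies $|A|^\gamma\leq|\partial A|$.

\begin{lem}[{\cite[Lemma 2.1]{DP}, see also \cite{Tim}}]\label{l:top}
Suppose that $U\subset\Z^d$ is connected, that $U^c$ is $*$-connected, and that
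one of these sets is finite. Then the points of $U$ adjacent to $U^c$ form a
$*$-connected set, and so do the points of $U^c$ adjacent to $U$.
\end{lem}

Let $\cA_N$ be the family of finite sets $A\ni0$ such that $A$ and $A^c$ are
connected and $|\partial A|\leq N$. For such a set, the points of $A$ adjacent
to $A^c$ form a $*$-connected set of at most $N$ points, which meets both halves
of the first axis. Hence $A\subset\Lambda(N)$, and $\cA_N$ is finite.

The $m$-blocks are the sets $B_m(j)=mj+\{0,\dots,m-1\}^d$, $j\in\Z^d$. For a
finite set $A$, let $A^{[m]}$ be the union of the $m$-blocks $B$ such that
$|A\cap B|>m^d/2$. A \emph{face} of $A^{[m]}$ is the union of two adjacent
$m$-blocks, exactly one of which lies in $A^{[m]}$.

\begin{lem}\label{l:maj}
We have $|A\sd A^{[m]}|\leq Cm|\partial A|$. The set $A^{[m]}$ has at most
$C|\partial A|/m^{d-1}$ faces, and each face contains an edge of $\partial A$.
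In particular $|\partial A^{[m]}|\leq C|\partial A|$.
\end{lem}

\begin{proof}
Let $Q$ be a block or a face. By the $\ell^1$ Poincar\'e inequality in a box,
$\min(|Q\cap A|,|Q\setminus A|)$ is at most $Cm$ times the number of edges of
$\partial A$ inside $Q$. Summing over the blocks gives the first claim. For a
face the minimum is at least $m^d/2$, so a face contains at least $cm^{d-1}$
edges of $\partial A$. Finally, an edge lies in at most $2d$ faces.
\end{proof}

\subsection{Surface energy}

Let $\nu$ be a norm and let $E$ be a set of finite perimeter and finite volume.
We have $\cI_\nu(\widehat W_\nu)=d\,\cL(\widehat W_\nu)$, and the Wulff
inequality can be written as
\begin{equation}\label{e:wulff}
\cI_\nu(E)\geq\psi(\nu)\big(\theta\cL(E)\big)^\gamma,\qquad\text{where}\quad
\psi(\nu)=d\,\theta^{-\gamma}\cL(\widehat W_\nu)^{1/d}.
\end{equation}
Note that $\psi(\beta_p)=\varphi_\infty$. We need the stable form of this
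inequality.

\begin{prop}[{Figalli, Maggi and Pratelli \cite[Theorem 1.1]{FMP}}]\label{p:fmp}
If $E$ has finite perimeter and $a=(\theta\cL(E))^{1/d}\in(0,\infty)$, then
there is $x\in\R^d$ such that
\[
\cL\big(E\sd(x+aW)\big)\leq C\,\cL(E)
\left(\frac{\cI_{\beta_p}(E)}{\varphi_\infty a^{d-1}}-1\right)^{1/2}.
\]
\end{prop}

We use two other classical facts. If $E\subset E'$ are convex bodies, then
$\cI_\nu(E)\leq\cI_\nu(E')$, by the monotonicity of mixed volumes
\cite[Section 5.1]{Sch}. If $f:\R^d\to[0,1]$ is Lipschitz with compact support
and gradient $Df$, the coarea formula gives
$\int\nu(Df)=\int_0^1\cI_\nu(\{f>t\})\,dt$.

\subsection{Supercritical percolation}

Let $B'_k(j)$ be the union of the $3^d$ blocks $B_k(j')$ with
$\|j'-j\|_\infty\leq1$. At scale $k$, a \emph{long path} is an open path of
diameter at least $k/4$. The site $j$ is \emph{$k$-good} if each of these $3^d$
blocks contains a long path, and if all the long paths in $B_k'(j)$ belong to
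the same open component of $B'_k(j)$. We denote this component by $\cK_k(j)$.
Otherwise $j$ is \emph{$k$-bad}. If $j$ and $j'$ are $*$-adjacent and $k$-good,
then $\cK_k(j)$ and $\cK_k(j')$ intersect.

A site is $k$-bad with probability at most $Ce^{-ck}$, see \cite{Pis,PP} and
\cite[Section 7.4]{Gri}. Sites that are congruent modulo $3$ have independent
states. Hence, for $k$ large enough and every finite set $J$,
\begin{equation}\label{e:bad}
\Prb(\text{all the sites of $J$ are $k$-bad})\leq e^{-ck|J|}.
\end{equation}
We also use \cite[Theorems 8.18 and 8.21]{Gri}:
\begin{equation}\label{e:radius}
\Prb\big(r\leq\operatorname{diam}\cC(0)<\infty\big)\leq Ce^{-cr}.
\end{equation}
Finally, the probability $\theta^+$ that $0$ is joined to infinity by an open
path in $\{x_1\geq0\}$ is positive, see \cite{GM} and \cite[Chapter 7]{Gri}.

\subsection{A concentration inequality}

We write $\omega(e)=1$ if the edge $e$ is open and $\omega(e)=0$ otherwise.
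Maurey's form of Talagrand's inequality \cite[Theorem 3]{Mau} is the following.
If $Y$ has independent coordinates in $[0,1]$ and $F$ is convex, then
\[
\E\exp\Big(\inf_y\big\{F(y)+\tfrac14\|y-Y\|_2^2\big\}\Big)\cdot\E e^{-F(Y)}\leq1 .
\]

\begin{lem}\label{l:conc}
Let $\cA$ be a finite nonempty family of finite subsets of $\Z^d$. For
$t\geq0$, set $X_t=\min_{A\in\cA}(|\partial^oA|+t|\partial A|)$. For all
$s,z>0$,
\[
\Prb(X_{2s}\leq\E X_s-z)\leq e^{-sz},\qquad
\Prb(X_0\geq\E X_s+z)\leq e^{-sz}.
\]
\end{lem}

\begin{proof}
The function $F(y)=-s\min_{A\in\cA}\sum_{e\in\partial A}(y(e)+t)$ is convex and
$F(\omega)=-sX_t$. Since $a^2/4-sa\geq-s^2$ for all real $a$, we have for every
$A\in\cA$ and every $y$
\[
F(y)+\tfrac14\|y-\omega\|_2^2\geq-s\big(|\partial^oA|+(t+s)|\partial A|\big).
\]
Therefore $\E e^{-sX_{t+s}}\,\E e^{sX_t}\leq1$. Taking $t=s$ and $t=0$ and using
Jensen's inequality, we get $\E e^{-sX_{2s}}\leq e^{-s\E X_s}$ and
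$\E e^{sX_0}\leq e^{s\E X_s}$. We conclude with Markov's inequality.
\end{proof}

\section{Construction of the approximate norms}\label{s:norm}

We first recall the definition of $\beta_p$, see \cite{RT} and
\cite[Section 3]{Dem}. Let $v$ be a unit vector and let $S$ be a unit
$(d-1)$-dimensional cube of $v^\perp$ centered at $0$. Let $Z$ be the set of
lattice points of the cylinder $\{x+tv:x\in mS,\ |t|\leq\sqrt m\}$, and let
$Z_0$ be the set of points of $Z$ adjacent to $Z^c$. Let $\tau_m$ be the least
number of open edges in a set of edges that separates $Z_0\cap\{v\cdot x>0\}$
from $Z_0\cap\{v\cdot x<0\}$ inside $Z$. Then
\[
\beta_p(v)=\lim_{m\to\infty}\frac{\E\tau_m}{m^{d-1}},
\]
and the homogeneous extension of $\beta_p$ is a norm. Any height tending to
infinity could replace $\sqrt m$.

For $u:\Z^d\to\R$, put $\nabla_iu(x)=u(x+e_i)-u(x)$ and
$\nabla u=(\nabla_iu)_{1\leq i\leq d}$. Put
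$\omega_i(x)=\omega(\{x,x+e_i\})$ and $(\sigma_x\omega)(e)=\omega(e+x)$. A random
function $w$ on $\Z^d$ is called \emph{stationary} if
$w(x,\omega)=w(0,\sigma_x\omega)$ and $\E|w(0)|<\infty$.

\begin{defn}\label{d:b}
For an integer $\ell\geq2$, we set
\[
s=\sqrt{\frac{\log\ell}{\ell^{d-1}}}\in(0,1],\qquad L=\lceil\ell/s\rceil,
\]
and for $v\in\R^d$,
\[
b_\ell(v)=\inf_{w\ \mathrm{stationary}}
\E\left[\sum_{i=1}^d(\omega_i(0)+s)\,|v_i+\nabla_iw(0)|+\frac{2d}{L}|w(0)|\right].
\]
\end{defn}

From now on, $s$ and $L$ always denote these functions of $\ell$. We will
eventually take $\ell=\ell_n=\lceil(n\log n)^{1/d}\rceil$. For this choice,
\begin{equation}\label{e:choice}
c\ep_n\leq s\leq C\ep_n,\qquad L\leq Cn\ep_n,\qquad
s^2n^{d-1}\geq c\,n^{\gamma}(\log n)^{1/d}.
\end{equation}

\begin{lem}\label{l:norm}
The function $b_\ell$ is a norm, and $\beta_p(v)\leq b_\ell(v)\leq2\|v\|_1$.
\end{lem}

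\begin{proof}
Stationary functions form a vector space, so $b_\ell$ is a seminorm. The choice
$w=0$ gives the upper bound. For the lower bound, let $v$ be a unit vector and
let $w$ be stationary. Define $u(x)=v\cdot x+w(x)\ind_{x\notin Z_0}$ on $Z$.

Let $\Gamma_0$ be the set of edges incident to a point $x\in Z_0$ with
$|v\cdot x|\leq\sqrt m-2$. These points lie near the lateral boundary of the
cylinder, so $|\Gamma_0|\leq Cm^{d-3/2}$. Let $|t|\leq\sqrt m-2$. A path in $Z$
from the upper part of $Z_0$ to its lower part that avoids $\Gamma_0$ starts in
$\{u>t\}$ and ends in $\{u\leq t\}$. Thus at least $\tau_m-|\Gamma_0|$ open edges
of $Z$ join these two sets. Integrating over $t$, we obtain
\begin{align*}
(2\sqrt m-4)(\tau_m-|\Gamma_0|)
&\leq\sum_{\{x,y\}\subset Z\text{ open}}|u(x)-u(y)|\\
&\leq\sum_{x\in Z}\sum_i\omega_i(x)|v_i+\nabla_iw(x)|+2d\sum_{x\in Z_0}|w(x)|.
\end{align*}
We have $|Z|=(2+o(1))m^{d-1/2}$ and $|Z_0|\leq Cm^{d-1}$. Taking expectations and
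letting $m\to\infty$ gives
$\beta_p(v)\leq\E\sum_i\omega_i(0)|v_i+\nabla_iw(0)|$.
\end{proof}

The next two lemmas compare $b_\ell$, in both directions, with the expectation
of the energy
\[
\cE(u)=\sum_{x\in\Z^d}\sum_{i=1}^d(\omega_i(x)+s)|\nabla_iu(x)|.
\]
Note that $\cE(\ind_A)=|\partial^oA|+s|\partial A|$. Let $\rho$ be the uniform
probability on $\Lambda(L)$. It is symmetric and satisfies
\begin{equation}\label{e:rho}
\sum_i\|\nabla_i\rho\|_1=\frac{2d}{2L+1}\leq\frac dL .
\end{equation}

\begin{lem}\label{l:average}
Let $h$ be a deterministic function and let $u$ be a bounded random function,
both supported in a deterministic finite subset of $\Z^d$. Then
\[
\sum_yb_\ell\big(\nabla(\rho*h)(y)\big)
\leq\E\left[\cE(u)+\frac{4d}L\|u-h\|_1\right].
\]
\end{lem}

\begin{proof}
Put $g=u-h$. Fix $y\in\Z^d$ and let
$v=\nabla(\rho*h)(y)=\sum_a\rho(a-y)\nabla h(a)$. The function
\[
w(x,\omega)=\sum_{a\in\Z^d}\rho(a-y)\,g(a,\sigma_{x-a}\omega)
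\]
is stationary. Replacing $a$ by $a+e_i$ in the sum that defines $w(e_i,\omega)$,
we find
\[
v_i+\nabla_iw(0,\omega)=\sum_a\rho(a-y)\nabla_iu(a,\sigma_{-a}\omega)
+\sum_a\nabla_i\rho(a-y)\,g(a+e_i,\sigma_{-a}\omega).
\]
Now $\omega_i(0)=(\sigma_{-a}\omega)_i(a)$, the shifts preserve $\Prb$, and
$\omega_i(0)+s\leq2$. Using $w$ in Definition \ref{d:b}, we get
\begin{align*}
b_\ell(v)\leq{}&\sum_{a,i}\rho(a-y)\,\E\big[(\omega_i(a)+s)|\nabla_iu(a)|\big]\\
&+2\sum_{a,i}|\nabla_i\rho(a-y)|\,\E|g(a+e_i)|
+\frac{2d}L\sum_a\rho(a-y)\,\E|g(a)|.
\end{align*}
It remains to sum over $y$ and to use \eqref{e:rho}.
\end{proof}

\begin{lem}\label{l:patch}
Let $h$ be a deterministic function on $\Z^d$ with finite support. There is a
random function $u$ such that $u(x)=h(x)$ whenever $h$ is constant on
$x+\Lambda(L+1)$, and
\[
\E\,\cE(u)\leq\sum_yb_\ell(\nabla h(y))+1 .
\]
\end{lem}

\begin{proof}
If $\nabla h(y)=0$, let $w_y=0$. For each of the finitely many other points $y$,
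choose a stationary function $w_y$ that nearly achieves $b_\ell(\nabla h(y))$,
with errors that add up to at most $1$. Set
\[
u(x)=\rho*h(x)+\sum_y\rho(x-y)w_y(x).
\]
The first property is clear. Moreover,
\[
\nabla_iu(x)=\sum_y\rho(x-y)\big(\nabla_ih(y)+\nabla_iw_y(x)\big)
+\sum_y\nabla_i\rho(x-y)\,w_y(x+e_i).
\]
By the triangle inequality, stationarity and \eqref{e:rho},
\[
\E\,\cE(u)\leq\sum_y\E\Big[\sum_i(\omega_i(0)+s)|\nabla_ih(y)+\nabla_iw_y(0)|
+\frac{2d}L|w_y(0)|\Big].\qedhere
\]
\end{proof}

\section{From a subgraph to a continuous object}\label{s:cont}

\subsection{Small subgraphs}

Let $\cS_n(t)$ be the event that there is a small valid subgraph $G$ such that
$n|\partial^oG|\leq t|G|$.

\begin{prop}\label{p:small}
For every $t>0$, we have
$\Prb_0(\cS_n(t))=\exp\big(-(\kappa+o(1))(n/t)^\gamma\big)$.
\end{prop}

\begin{proof}
Let $\lambda=p/(1-p)$. For a finite connected set $H\ni0$ and
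$F\subset\partial H$,
\begin{equation}\label{e:flip}
\Prb(H\text{ is connected by open edges and }\partial^oH=F)
=\lambda^{|F|}\,\Prb(\cC(0)=H).
\end{equation}
If $G$ realizes $\cS_n(t)$, then $1\leq|\partial^oG|\leq t\log^2n$ and
$n/t\leq|G|<n\log^2n$. We sum \eqref{e:flip} over the possible values of $G$ and
$\partial^oG$. As $|\partial G|\leq2dn\log^2n$, this gives
\[
\Prb(\cS_n(t))\leq e^{O(\log^3n)}\,\Prb\big(n/t\leq|\cC(0)|<\infty\big).
\]

Conversely, let $H\ni0$ be connected with $n/t\leq|H|<n\log^2n$. Choose $x\in H$
with maximal first coordinate and let $e_H=\{x,x+e_1\}$. Consider the event that
$H$ is connected by open edges, that $\partial^oH=\{e_H\}$, and that $x+e_1$ is
joined to infinity by an open path in $\{y:y_1>x_1\}$. This event implies
$\cS_n(t)$. By independence and \eqref{e:flip}, its probability is
$\lambda\theta^+\Prb(\cC(0)=H)$. When it occurs, $H$ is the cluster of $0$ once
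$e_H$ is closed. Since $e_H$ takes at most $Cn^{2d}$ values, a configuration
belongs to at most $Cn^{2d}$ of these events. Hence
\[
\Prb(\cS_n(t))\geq cn^{-2d}\,\Prb\big(n/t\leq|\cC(0)|<n\log^2n\big).
\]
The result follows from \eqref{e:kappa}, because
$\cS_n(t)\subset\{0\in\cC_\infty\}$.
\end{proof}

\subsection{Large subgraphs}

The boundary of a valid subgraph contains many closed edges. We enclose the
subgraph in a set whose whole boundary is under control.

\begin{prop}\label{p:enclose}
There is a constant $K=K(d,p)\geq1$ such that, with overwhelming probability,
every large valid subgraph $G$ is contained in a finite set $A$ for which $A$
and $A^c$ are connected, $\partial^oA\subset\partial^oG$, and
$|\partial A|\leq K|\partial^oG|$.
\end{prop}

\begin{proof}
Let $N_0=(n\log n)^\gamma$. We fix a large $k=k(d,p)$ and drop it from the
notation. We work on the event that every $*$-connected set of $m\geq N_0$ sites
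contained in $\Lambda(m)$ has fewer than $m/2$ bad sites. By \eqref{e:bad}, the
complement has probability at most
\[
\sum_{m\geq N_0}(2m+1)^dC^m2^me^{-ckm/2}\leq Ce^{-N_0}.
\]

\noindent\textbf{Step (i): a layer of blocks.}
Let $G$ be a large valid subgraph. A site $j$ is \emph{clean} if it is good and
$B'(j)$ contains no edge of $\partial^oG$. In that case $\cK(j)$ is either
contained in $G$ or disjoint from $G$. We call this alternative the type of $j$.
Two $*$-adjacent clean sites have the same type.

The set $J=\{j:B(j)\cap G\neq\emptyset\}$ is finite and connected, and it
contains $0$. Let $U$ be the infinite component of $J^c$, and let
$\Sigma\subset J$ be the set of sites of $U^c$ adjacent to $U$. By Lemma
\ref{l:top}, $\Sigma$ is $*$-connected. It meets both halves of the first axis.

No site $j\in\Sigma$ is clean. Indeed, $G$ meets $B(j)$ and is not contained in
$B'(j)$, so it contains a long path in $B'(j)$. If $j$ were clean, we would have
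$\cK(j)\subset G$, and all the neighbors of $j$ would be in $J$.

Let $\cD$ be the $*$-connected component of non-clean sites that contains
$\Sigma$. At most $3^d|\partial^oG|$ sites are good but not clean. A
$*$-connected set of $m$ sites that lies between $\Sigma$ and $\cD$ is contained
in $\Lambda(m)$, so it satisfies $m<N_0$ or $m/2\leq3^d|\partial^oG|$. It
follows that $\cD$ is finite and that
\begin{equation}\label{e:D}
|\cD|\leq C\max(N_0,|\partial^oG|).
\end{equation}

\noindent\textbf{Step (ii): a cutset.}
Let $R=\bigcup_{j\in\cD}B(j)$ and let $R'$ be the set of vertices within
distance $k$ of $R$. Let $\Gamma$ be the set of edges inside $R'$ that are
closed or belong to $\partial^oG$. We claim that $\Gamma$ separates $G$ from
infinity.

Suppose that a path $\pi$ goes from $G$ to infinity and avoids $\Gamma$. By
adding an open path of $G$ at its beginning, we may assume that $\pi$ starts in
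$G\cap R$. Every edge of $\pi$ inside $R'$ is open, and its endpoints are both
in $G$ or both outside $G$. We show by induction that all the visits of $\pi$ to
$R$ take place in $G$.

Let $x\in G$ and $x'$ be two successive visits. If $\pi$ stays in $R'$ between
them, then $x'\in G$. Otherwise, let $y$ be the vertex following $x$ and let
$y'$ be the vertex preceding $x'$. Write $y\in B(j)$ and $y'\in B(j')$. The
sites $j$ and $j'$ lie in the same connected component $V$ of $\cD^c$, and they
are adjacent to $\cD$. The sites of $V$ adjacent to $\cD$ are clean, and they
form a $*$-connected set by Lemma \ref{l:top}. Hence $j$ and $j'$ have the same
type. Follow $\pi$ from $y$ until it first reaches distance $\lceil k/4\rceil$
from $y$. This gives a long path in $G\cap B'(j)\cap R'$, so
$\cK(j)\subset G$. In the same way, following $\pi$ backwards from $y'$ gives a
long path in $B'(j')$. Thus $y'\in\cK(j')\subset G$, and $x'\in G$.

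Consequently, the vertex that follows the last visit of $\pi$ to $R$ is in $G$.
From there on, the blocks visited by $\pi$ give a path of sites from $J$ to
infinity that avoids $\Sigma$. This is impossible, and the claim is proved.

\noindent\textbf{Step (iii): conclusion.}
Let $A_0$ be the component of $0$ in the lattice $\Z^d$ deprived of the edges of
$\Gamma$. It is finite and contains $G$. Let $A$ be the complement of the
infinite component of $A_0^c$. Then $A$ and $A^c$ are connected and
$\partial A\subset\Gamma$, so that $\partial^oA\subset\partial^oG$. By
\eqref{e:D},
\[
N_0(\log n)^\gamma\leq|G|^\gamma\leq|A|^\gamma\leq|\partial A|
\leq C\max(N_0,|\partial^oG|).
\]
For $n$ large, the maximum must therefore be equal to $|\partial^oG|$.
\end{proof}

\subsection{Density of the infinite cluster}

\begin{prop}\label{p:density}
The following properties hold with overwhelming probability.
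\begin{enumerate}
\item[(i)] For every $A\subset\Lambda(2n^d)$,
\[
\big||A\cap\cC_\infty|-\theta|A|\big|\leq C\ep_n\big(|A|+n|\partial A|+n^d\big).
\]
\item[(ii)] For every $a\in[0,n]$ and $x\in[-n^d,n^d]^d$,
\[
\big||(x+aW)\cap\cC_\infty|-a^d\big|\leq C\ep_nn^d .
\]
\item[(iii)] If $0\in\cC_\infty$, then for every $a\in[n/2,n]$, at least
$a^d-C\ep_nn^d$ vertices are joined to $0$ by an open path inside $aW$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $r=\lceil\log^2n\rceil$, $m=\lceil n\ep_n\rceil$ and
$k=\lfloor c_0n\rfloor$, where $c_0>0$ is so small that
$B'_k(0)\subset\frac n2W$. Let $\cC^r$ be the set of vertices $x$ that are
joined by an open path to a vertex at distance $r$ from $x$. We consider four
events.
\begin{enumerate}
\item[(a)] At most $n^\gamma$ sites of $\Lambda(5n^d)$ are $r$-bad.
\item[(b)] No finite cluster of diameter at least $n$ meets $\Lambda(3n^d)$.
\item[(c)] The site $0$ is $k$-good.
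\item[(d)] Every $m$-block $B\subset\Lambda(3n^d)$ satisfies
$||B\cap\cC^r|-\theta m^d|\leq2\ep_nm^d$.
\end{enumerate}
By \eqref{e:bad}, event (a) fails with probability at most
$(Cn^{d^2}e^{-cr})^{n^\gamma}$. By \eqref{e:radius} and \eqref{e:bad}, events
(b) and (c) fail with probability at most $Ce^{-cn}$. For (d), inequality
\eqref{e:radius} gives $|\Prb(0\in\cC^r)-\theta|\leq\ep_n$. The events
$\{x\in\cC^r\}$ are independent within each residue class modulo $2r+1$. By
Hoeffding's inequality in each class, a given block violates (d) with
probability at most $Cr^d\exp(-c\ep_n^2m^d/r^d)$. Moreover
$\ep_n^2m^d\geq n^{(d^2-d+2)/(2d)}\geq n$. The four events thus hold with
overwhelming probability, and we assume that they occur. We will use twice that
\begin{equation}\label{e:shadow}
n^{1+\gamma}r^d=o(\ep_nn^d).
\end{equation}

Let $x\in\cC^r\cap\Lambda(3n^d)$, say $x\in B_r(j)$. If the sites
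$j,j+e_1,\dots,j+ne_1$ are all $r$-good, then $x\in\cK_r(j)$ and the cluster of
$x$ has diameter at least $n$. In that case $x\in\cC_\infty$ by (b). By (a) and
\eqref{e:shadow}, at most $\ep_nn^d$ points of $\Lambda(3n^d)$ therefore lie in
$\cC^r\setminus\cC_\infty$. We obtain (i) by summing (d) over the blocks of
$A^{[m]}$, and by using $|A^{[m]}|\leq2|A|$ and Lemma \ref{l:maj}.

Since $W$ is convex, the set $T=(x+aW)\cap\Z^d$ satisfies, for $a\leq n$,
\begin{equation}\label{e:T}
|\partial T|\leq Cn^{d-1},\qquad\cL\big(\overline T\sd(x+aW)\big)\leq Cn^{d-1}.
\end{equation}
Thus (ii) follows from (i).

We turn to (iii). Let $C_0$ be such that $[-3,3]^d\subset C_0W$, and let
$x\in\cC_\infty\cap(a-C_0r)W$. By (ii), there are at least $a^d-C\ep_nn^d$ such
vertices. By (c), every vertex of $\cC_\infty\cap\Lambda(3k/4)$ belongs to
$\cK_k(0)\subset aW$. This applies to $0$, so we only need to consider the case
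$\|x\|_\infty>3k/4$.

Consider the segment from $x$ to $kx/(4\|x\|_\infty)$, and the sites $j$ such
that $\overline{B_r(j)}$ meets it. Suppose that they are all $r$-good. The union
of their components $\cK_r(j)$ is then connected by open edges, lies in $aW$,
and contains $x$ as well as a point of $\Lambda(k/4+r)$. It contains an open
path of diameter at least $k/4$ inside $\Lambda(k)$, so it meets $\cK_k(0)$.
Hence $x$ is joined to $0$ inside $aW$. Finally, if the segment meets
$\overline{B_r(j)}$, then $x$ is within distance $Cr$ of the line $\R j$. Each
bad site thus excludes at most $Cr^{d-1}n$ vertices $x$. We conclude with (a)
and \eqref{e:shadow}.
\end{proof}

\subsection{Construction of continuous sets}

The next bound contains no factor $\log N$ in the exponent. This is what will
allow us to let $N\to\infty$ with $\ell$ fixed.

\begin{lem}\label{l:entropy}
For integers $\ell\geq2$ and $N\geq\ell^{d-1}$, the family
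$\{A^{[\ell]}:A\in\cA_N\}$ has at most $\exp(Cs^2N)$ elements.
\end{lem}

\begin{proof}
Let $R=\ell^{d-1}$ and $q=\lceil2N/R\rceil\leq3N/R$. For $A\in\cA_N$, let
$V\subset\Lambda(N)$ be the set of points of $A$ adjacent to $A^c$. It is
$*$-connected and $|V|\leq N$. By walking around a spanning tree, we visit $V$
in fewer than $2N$ steps. We record the position every $R$ steps, and we repeat
the last position if needed. This gives $q$ points, such that two consecutive
ones are within distance $R$ and every point of $V$ is within distance $R$ of
one of them. The number of possible sequences is at most
\[
(2N+1)^d(2R+1)^{dq}\leq(2R+1)^{2dq},
\]
since $2N+1\leq(2R+1)^{N/R}$.

By Lemma \ref{l:maj}, the set $A^{[\ell]}$ has at most $Cq$ faces, and each of
them meets $V$. Once the sequence is given, the faces are chosen among at most
$CqR^d$ pairs of blocks, which can be done in at most $(eR^d)^{Cq}$ ways. A
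finite union of blocks is determined by its faces. The total number is at most
$\exp(Cq\log\ell)\leq\exp(Cs^2N)$.
\end{proof}

\begin{prop}\label{p:main}
Let $\ell\geq2$ and $N\geq\ell^{d-1}$ be integers. With probability at least
$1-e^{-s^2N}$, for every $A\in\cA_N$ there is a Lipschitz function
$f:\R^d\to[0,1]$ with compact support whose level sets $E_t=\{f>t\}$ satisfy
\[
\int_0^1\cI_{b_\ell}(E_t)\,dt\leq|\partial^oA|+CsN,\qquad
\int_0^1\cL(E_t\sd\overline A)\,dt\leq CLN .
\]
\end{prop}

\begin{proof}
Fix a possible value $B$ of $A^{[\ell]}$. Let $h=\ind_B$ and $g=\rho*h$. We
define $X_t$ as in Lemma \ref{l:conc}, for the family
$\{A\in\cA_N:A^{[\ell]}=B\}$. Let $u$ be the indicator function of the set that
achieves $X_s$, ties being broken by a fixed order. By Lemma \ref{l:maj}, we
have $\|u-h\|_1\leq C\ell N$. Since $\ell/L\leq s$, Lemma \ref{l:average} gives
\[
\sum_yb_\ell(\nabla g(y))\leq\E X_s+CsN .
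\]
By Lemma \ref{l:conc}, we have $X_{2s}\geq\E X_s-MsN$ outside an event of
probability at most $e^{-Ms^2N}$. We take $M$ equal to one plus the constant of
Lemma \ref{l:entropy}. Then this inequality holds for all $B$ at once with
probability at least $1-e^{-s^2N}$. On that event, every $A\in\cA_N$ with
$A^{[\ell]}=B$ satisfies
\begin{equation}\label{e:discrete}
\sum_yb_\ell(\nabla g(y))\leq X_{2s}+CsN\leq|\partial^oA|+CsN .
\end{equation}

Let $f$ be the multilinear interpolation of $g$. On the cube $y+[0,1]^d$, the
derivative $\partial_if$ is a convex combination of the numbers
$\nabla_ig(y+z)$, $z\in\{0,1\}^d$. Hence
\[
\int b_\ell(Df)\leq\sum_yb_\ell(\nabla g(y))+C\sum_{i,j}\|\nabla_j\nabla_ig\|_1 .
\]
As $\nabla_j\nabla_ig=\nabla_j\rho*\nabla_ih$ and $|\partial B|\leq CN$, the
last term is at most $CN/L\leq CsN$. The first inequality now follows from
\eqref{e:discrete} and the coarea formula. For the second one, we write
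\begin{align*}
\int_0^1\cL(E_t\sd\overline A)\,dt=\int|f-\ind_{\overline A}|
&\leq C\sum_i\|\nabla_ig\|_1+\|g-h\|_1+\|h-\ind_A\|_1\\
&\leq CN+CLN+C\ell N.\qedhere
\end{align*}
\end{proof}

Let $\Omega_n$ be the intersection of the events of Propositions
\ref{p:enclose} and \ref{p:density}. For $2\leq\ell\leq n$, let
$\Omega_{n,\ell}$ be the event of Proposition \ref{p:main} with
$N=\lceil K(\varphi_\infty+1)n^{d-1}\rceil$. Its probability is at least
$1-\exp(-s^2n^{d-1})$.

\begin{cor}\label{c:cont}
On $\Omega_n\cap\Omega_{n,\ell}$, let $G$ be a large valid subgraph such that
$n|\partial^oG|\leq(\varphi_\infty+1)|G|$. There are a set $A$ with
$G\subset A\subset\Lambda(Cn^{d-1})$ and bounded sets $(E_t)_{0<t<1}$ such that
\begin{gather}
cn^d\leq|G|\leq|A\cap\cC_\infty|\leq\theta|A|+C\ep_nn^d,\label{e:c1}\\
\int_0^1\cI_{b_\ell}(E_t)\,dt\leq|\partial^oG|+Csn^{d-1},\qquad
\int_0^1\cL(E_t\sd\overline A)\,dt\leq CLn^{d-1},\label{e:c2}\\
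\int_0^1\big(\theta\cL(E_t)\big)^\gamma dt\geq(\theta|A|)^\gamma-CLn^{d-2}.
\label{e:c3}
\end{gather}
Moreover,
\begin{equation}\label{e:c4}
\frac{|\partial^oG|}{|G|^\gamma}\geq\psi(b_\ell)-C\Big(s+\frac Ln+\ep_n\Big).
\end{equation}
\end{cor}

\begin{proof}
Let $A$ be given by Proposition \ref{p:enclose}. We have
\[
|G|^\gamma\leq|A|^\gamma\leq|\partial A|\leq K(\varphi_\infty+1)|G|/n\leq N .
\]
Hence $A\in\cA_N$ and $cn^d\leq|G|\leq|A|\leq Cn^d$. Propositions
\ref{p:density}(i) and \ref{p:main} give \eqref{e:c1} and \eqref{e:c2}. For
$x>0$ and $y\geq0$, we have $y^\gamma\geq x^\gamma-x^{-1/d}|x-y|$. Together with
\eqref{e:c2}, this gives \eqref{e:c3}. Together with \eqref{e:c1}, it gives
$(\theta|A|)^\gamma\geq|G|^\gamma-C\ep_nn^{d-1}$. To get \eqref{e:c4}, we apply
\eqref{e:wulff} to the sets $E_t$ and combine these bounds, noting that
$\psi(b_\ell)\leq C$ by Lemma \ref{l:norm}.
\end{proof}

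\section{Upper deviations}\label{s:up}

\subsection{Comparison of the norms}

\begin{prop}\label{p:compare}
For every $\ell\geq2$, we have $\cI_{b_\ell}(W)\leq\varphi_\infty+Cs$.
\end{prop}

\begin{proof}
Fix $\ell$. By \eqref{e:dembin} and Proposition \ref{p:small}, the event
\[
\Omega_n\cap\Omega_{n,\ell}\cap\{n\varphi_n\leq\varphi_\infty+s\}
\cap\cS_n(\varphi_\infty+1)^c
\]
has positive $\Prb_0$-probability for all $n$ large enough. On this event, any
$G\in\cG_n$ is large and Corollary \ref{c:cont} applies to it. Since
$|G|\leq n^d$, inequality \eqref{e:c4} yields
\[
\psi(b_\ell)-C\Big(s+\frac Ln+\ep_n\Big)\leq\frac{|\partial^oG|}{|G|^\gamma}
\leq n\varphi_n\leq\varphi_\infty+s .
\]
The two extreme terms are deterministic. Letting $n\to\infty$, we get
$\psi(b_\ell)\leq\varphi_\infty+Cs$.

By Lemma \ref{l:norm}, we have $\widehat W_{\beta_p}\subset\widehat W_{b_\ell}$.
As the surface energy is monotone on convex bodies,
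\[
\frac{\cI_{b_\ell}(W)}{\varphi_\infty}
=\frac{\cI_{b_\ell}(\widehat W_{\beta_p})}{\cI_{\beta_p}(\widehat W_{\beta_p})}
\leq\frac{\cI_{b_\ell}(\widehat W_{b_\ell})}{\cI_{\beta_p}(\widehat W_{\beta_p})}
=\frac{\cL(\widehat W_{b_\ell})}{\cL(\widehat W_{\beta_p})}
=\left(\frac{\psi(b_\ell)}{\varphi_\infty}\right)^d\leq1+Cs.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:up}}

We take $\ell=\ell_n$, so that \eqref{e:choice} holds. Let $a=(1-M\ep_n)n$,
where the constant $M$ is so large that Proposition \ref{p:density}(ii) gives
\begin{equation}\label{e:valid}
|aW\cap\cC_\infty|\leq n^d\qquad\text{on }\Omega_n .
\end{equation}
Let $C_0$ be such that $[-3,3]^d\subset C_0W$. Set $a_1=a-C_0L$ and
$a_2=a-2C_0L$.

Fix a smooth probability density $\eta$ supported in $[-1,1]^d$. Let $H$ be the
convolution of $\ind_{a_1W}$ with $L^{-d}\eta(\cdot/L)$, and let $h$ be the
restriction of $H$ to $\Z^d$. Jensen's inequality gives
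$\int b_\ell(DH)\leq\cI_{b_\ell}(a_1W)$. The second derivatives of $H$ are
bounded by $CL^{-2}$, and $H$ is constant on all but at most $CLn^{d-1}$ of the
cubes $y+[0,1]^d$. Using Proposition \ref{p:compare}, we deduce that
\[
\sum_yb_\ell(\nabla h(y))\leq n^{d-1}\cI_{b_\ell}(W)+\frac{Cn^{d-1}}L
\leq(\varphi_\infty+C\ep_n)n^{d-1}.
\]

Let $u$ be the random function given by Lemma \ref{l:patch}. By the choice of
$C_0$, we have $u=1$ on $a_2W$ and $u=0$ outside $aW$. For $0<t<1$, the set
$\{u>t\}$ thus belongs to the family
\[
\cA=\{A\subset\Z^d:\ a_2W\cap\Z^d\subset A\subset aW\}.
\]
With the notation of Lemma \ref{l:conc} for this family,
\[
X_s\leq\int_0^1\cE(\ind_{\{u>t\}})\,dt\leq\cE(u),\qquad\text{so that}\qquad
\E X_s\leq(\varphi_\infty+C\ep_n)n^{d-1}.
\]
We apply the second inequality of Lemma \ref{l:conc} with $z=sn^{d-1}$. In view
of \eqref{e:choice}, with overwhelming probability there is $A\in\cA$ such that
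\[
|\partial^oA|\leq(\varphi_\infty+C\ep_n)n^{d-1}.
\]

Assume in addition that $\Omega_n$ occurs and that $0\in\cC_\infty$. Let $G$ be
the set of vertices joined to $0$ by an open path inside $A$. It is a valid
subgraph by \eqref{e:valid}, and $\partial^oG\subset\partial^oA$. Proposition
\ref{p:density}(iii), applied to $a_2$, gives $|G|\geq(1-C\ep_n)n^d$. Therefore
\[
n\varphi_n\leq n\frac{|\partial^oA|}{|G|}\leq\varphi_\infty+C\ep_n ,
\]
which proves the theorem.\qed

\section{Lower deviations and shape theorem}\label{s:low}

\subsection{Closeness to the Wulff shape}

\begin{proof}[Proof of Theorem \ref{t:low}]
We take $\ell=\ell_n$ and work on the intersection of
$\Omega_n\cap\Omega_{n,\ell}$ with the event of Theorem \ref{t:up}. By
\eqref{e:choice}, it has overwhelming probability. Let $G\in\cG_n$ be large.
Corollary \ref{c:cont} applies to $G$. Since $\psi(b_\ell)\geq\varphi_\infty$,
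inequality \eqref{e:c4} gives
\[
\varphi_\infty+C\ep_n\geq n\frac{|\partial^oG|}{|G|}
\geq(\varphi_\infty-C\ep_n)\frac{n}{|G|^{1/d}}\geq\varphi_\infty-C\ep_n .
\]
This proves the first assertion, and it also shows that
$|G|\geq(1-C\ep_n)n^d$. By \eqref{e:c1}, we get $\theta|A|\geq(1-C\ep_n)n^d$.

Next, we use \eqref{e:c3}, the Wulff inequality for $\beta_p$, the bound
$\beta_p\leq b_\ell$ and \eqref{e:c2}:
\begin{align*}
\varphi_\infty(\theta|A|)^\gamma-C\ep_nn^{d-1}
&\leq\int_0^1\varphi_\infty\big(\theta\cL(E_t)\big)^\gamma dt\\
&\leq\int_0^1\cI_{\beta_p}(E_t)\,dt\leq(\varphi_\infty+C\ep_n)n^{d-1}.
\end{align*}
This has two consequences. First, $\theta|A|\leq(1+C\ep_n)n^d$, so that by
\eqref{e:c1}
\begin{equation}\label{e:fill}
\big|\theta|A|-n^d\big|\leq C\ep_nn^d,\qquad
|(A\cap\cC_\infty)\setminus G|\leq C\ep_nn^d .
\end{equation}
Second, the nonnegative function
$t\mapsto\cI_{\beta_p}(E_t)-\varphi_\infty(\theta\cL(E_t))^\gamma$ has integral
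at most $C\ep_nn^{d-1}$. By Markov's inequality and \eqref{e:c2}, there is $t$
such that $E=E_t$ satisfies both
\[
\cI_{\beta_p}(E)-\varphi_\infty\big(\theta\cL(E)\big)^\gamma\leq C\ep_nn^{d-1}
\qquad\text{and}\qquad\cL(E\sd\overline A)\leq C\ep_nn^d .
\]
In particular, $a=(\theta\cL(E))^{1/d}$ satisfies $|a-n|\leq C\ep_nn$. By
Proposition \ref{p:fmp}, there is $x\in\R^d$ such that
\[
\cL\big(\overline A\sd(x+nW)\big)\leq C\sqrt{\ep_n}\,n^d .
\]
Let $T=(x+nW)\cap\Z^d$. By \eqref{e:T}, we have
$|A\sd T|\leq C\sqrt{\ep_n}\,n^d$. Thus $T$ meets $A\subset\Lambda(Cn^{d-1})$,
and so $x\in[-n^d,n^d]^d$. Finally, \eqref{e:fill} gives
\[
|G\sd(T\cap\cC_\infty)|\leq|(A\cap\cC_\infty)\setminus G|+|A\sd T|
\leq C\sqrt{\ep_n}\,n^d.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:ld}}

Let $\Omega_n^*$ be the intersection of $\Omega_n$ with the events of Theorems
\ref{t:up} and \ref{t:low}, and let $C_*$ be the larger of the constants in
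these two theorems. The event $\Omega_n^*$ has overwhelming probability under
$\Prb_0$, so its complement is negligible in all the estimates below.

Let $t\in(0,\varphi_\infty)$. The event $\cS_n(t)$ implies $n\varphi_n\leq t$.
Conversely, on $\Omega_n^*\cap\{n\varphi_n\leq t\}$, Theorem \ref{t:low} shows
that every minimizer is small, so that $\cS_n(t)$ occurs. Part (i) now follows
from Proposition \ref{p:small}.

Let $\mathcal B_n$ be one of the three events of part (ii), with $C=C_*$. On
$\Omega_n^*$, if all the minimizers are large, then
$|n\varphi_n-\varphi_\infty|\leq C_*\ep_n$ and
$\Delta_n\leq C_*\sqrt{\ep_n}<\delta$. On $\Omega_n^*\cap\mathcal B_n$ there is
therefore a small minimizer. By Theorem \ref{t:up}, for every
$t'>\varphi_\infty$ and $n$ large,
\[
\Omega_n^*\cap\mathcal B_n\subset\cS_n(t').
\]
In the other direction, let $t<\varphi_\infty$. On $\Omega_n^*\cap\cS_n(t)$, we
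have $n\varphi_n\leq t$ and every minimizer is small. Proposition
\ref{p:density}(ii) then gives $\Delta_n\geq1-C\ep_n-n^{1-d}\log^2n$. Hence, for
$n$ large,
\[
\Omega_n^*\cap\cS_n(t)\subset\mathcal B_n .
\]
We apply Proposition \ref{p:small} and let $t$ and $t'$ tend to
$\varphi_\infty$. This proves (ii).\qed

\subsection{Proof of Theorems \ref{t:rate} and \ref{t:shape}}

By Theorem \ref{t:ld}(ii), the events
$\{|n\varphi_n-\varphi_\infty|>C_*\ep_n\}$ and $\{\Delta_n>C_*\sqrt{\ep_n}\}$
have summable probabilities under $\Prb_0$. Almost surely, only finitely many of
them occur.\qed

\begin{thebibliography}{99}
\small

\bibitem{Ale} K. S. Alexander. Approximation of subadditive functions and
convergence rates in limiting-shape results. \emph{Ann. Probab.} 25 (1997),
30--55.

\bibitem{ACC} K. Alexander, J. T. Chayes and L. Chayes. The Wulff construction
and asymptotics of the finite cluster distribution for two-dimensional Bernoulli
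percolation. \emph{Comm. Math. Phys.} 131 (1990), 1--50.

\bibitem{AS} S. N. Armstrong and C. K. Smart. Quantitative stochastic
homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm.
Sup\'er.} 49 (2016), 423--481.

\bibitem{BR} A. Bach and M. Ruf. Fluctuation estimates for the multi-cell
formula in stochastic homogenization of partitions. arXiv:2105.13846.

\bibitem{BLPR} M. Biskup, O. Louidor, E. B. Procaccia and R. Rosenthal.
Isoperimetry in two-dimensional percolation. \emph{Comm. Pure Appl. Math.} 68
(2015), 1483--1531.

\bibitem{Cerf00} R. Cerf. Large deviations for three dimensional supercritical
percolation. \emph{Ast\'erisque} 267 (2000).

\bibitem{Cerf06} R. Cerf. \emph{The Wulff crystal in Ising and percolation
models}. Lecture Notes in Mathematics 1878, Springer, 2006.

\bibitem{CD} R. Cerf and B. Dembin. Vanishing of the anchored isoperimetric
profile in bond percolation at $p_c$. arXiv:1903.08065.

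\bibitem{Dem} B. Dembin. Existence of the anchored isoperimetric profile in
supercritical bond percolation in dimension two and higher. \emph{ALEA Lat. Am.
J. Probab. Math. Stat.} 17 (2020), 205--252. Statements are numbered as in
arXiv:1810.11239.

\bibitem{DemLip} B. Dembin. Anchored isoperimetric profile of the infinite
cluster in supercritical bond percolation is Lipschitz continuous.
arXiv:1901.00367.

\bibitem{DG} B. Dembin and C. Garban. Superconcentration for minimal surfaces in
first passage percolation and disordered Ising ferromagnets. arXiv:2301.11248.

\bibitem{DP} J.-D. Deuschel and A. Pisztora. Surface order large deviations for
high-density percolation. \emph{Probab. Theory Related Fields} 104 (1996),
467--482.

\bibitem{DLRSV} S. Diskin, L. Lichev, R. R. Radhakrishnan, B. Sudakov and
L. Verhoeven. Anchored isoperimetry in percolation. arXiv:2610.38941.

\bibitem{FMP} A. Figalli, F. Maggi and A. Pratelli. A mass transportation
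approach to quantitative isoperimetric inequalities. \emph{Invent. Math.} 182
(2010), 167--211.

\bibitem{Gold} J. Gold. Isoperimetry in supercritical bond percolation in
dimensions three and higher. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54
(2018), 2092--2158.

\bibitem{Gri} G. Grimmett. \emph{Percolation}. Second edition, Springer, 1999.

\bibitem{GM} G. R. Grimmett and J. M. Marstrand. The supercritical phase of
percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430 (1990),
439--457.

\bibitem{HN} C. Hirsch and K. Nam. Large deviations for the isoperimetric
constant in 2D percolation. arXiv:2309.14882.

\bibitem{KZ} H. Kesten and Y. Zhang. The probability of a large finite cluster
in supercritical Bernoulli percolation. \emph{Ann. Probab.} 18 (1990), 537--555.

\bibitem{Kri} A. Krishnan. Variational formula for the time constant of
first-passage percolation. \emph{Comm. Pure Appl. Math.} 69 (2016), 1984--2012.

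\bibitem{Mau} B. Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.}
1 (1991), 188--197.

\bibitem{PP} M. D. Penrose and A. Pisztora. Large deviations for discrete and
continuous percolation. \emph{Adv. in Appl. Probab.} 28 (1996), 29--52.

\bibitem{Pete} G. Pete. A note on percolation on $\Z^d$: isoperimetric profile
via exponential cluster repulsion. \emph{Electron. Commun. Probab.} 13 (2008),
377--392.

\bibitem{Pis} A. Pisztora. Surface order large deviations for Ising, Potts and
percolation models. \emph{Probab. Theory Related Fields} 104 (1996), 427--466.

\bibitem{PR} E. B. Procaccia and R. Rosenthal. Concentration estimates for the
isoperimetric constant of the supercritical percolation cluster.
\emph{Electron. Commun. Probab.} 17 (2012).

\bibitem{RT} R. Rossignol and M. Th\'eret. Lower large deviations and laws of
large numbers for maximal flows through a box in first passage percolation.
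\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 1093--1131.

\bibitem{Sch} R. Schneider. \emph{Convex bodies: the Brunn--Minkowski theory}.
Second edition, Cambridge University Press, 2014.

\bibitem{Tim} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc.
Amer. Math. Soc.} 141 (2013), 475--480.

\bibitem{Zha} Y. Zhang. Limit theorems for maximum flows on a lattice.
\emph{Probab. Theory Related Fields} 171 (2018), 149--202.

\end{thebibliography}
\end{document}
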